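\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[The reversible generalizations of the pentagram map]{On the classification of the reversible generalizations of the pentagram map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbb P}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PGL{\mathrm{PGL}}
\def\cG{\mathcal G}
\def\wX{\widehat X}
\def\wY{\widehat Y}

\begin{document}

\begin{abstract}
We classify the projectively natural maps on planar polygons that are given, together with their inverses, by local rational formulas. Up to a shift of indices, each of them is a unique reduced composition of the maps that replace a polygon by its sequence of $k$-diagonals. We then determine which ones are integrable, in the sense of zero algebraic entropy. Up to conjugation and shift, and leaving aside involutions, they are the powers of the maps $v_i\mapsto\overline{v_iv_{i+j}}\cap\overline{v_{i+k}v_{i+j+k}}$. All the others have dynamical degree at least $2$, and have positive entropy on closed and on twisted $N$-gons for every large $N$.
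\end{abstract}
\maketitle

\section{Introduction}

The pentagram map of Schwartz \cite{S} replaces a planar polygon $(v_i)$ by the polygon with vertices $\overline{v_iv_{i+2}}\cap\overline{v_{i+1}v_{i+3}}$. The construction commutes with projective transformations. It is local, since a new vertex depends on a bounded number of old ones, and it can be undone by another local construction. It is also completely integrable \cite{OST,So}.

A good part of the later work asks which other constructions are integrable. Mar\'i Beffa \cite{M1} studied maps defined by intersecting subspaces, as discretizations of Adler--Gel'fand--Dickey flows. Khesin and Soloviev \cite{KS1} introduced the short-diagonal maps in every dimension, and the scaling symmetry behind their Lax representation was established in \cite{M2}. Further integrable families appear in \cite{GSTV,KS2,I,IK}. In the plane, the basic examples are
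\[
T_{j,k}(v)_i=\overline{v_iv_{i+j}}\cap\overline{v_{i+k}v_{i+j+k}},\qquad j,k\ge1,\quad j\ne k.
\]

Much less is known in the opposite direction. Khesin and Soloviev conjectured in \cite{KS3}, on numerical evidence, that an integrable member of their class of universal pentagram maps must be equivalent to one of their maps $T_{I,J}$. In the plane the latter are the $T_{j,k}$. Weinreich \cite{W}, building on \cite{ATM}, proved that the $T_{j,k}$ have zero algebraic entropy. He also proved that infinitely many of the maps that intersect two diagonals of different lengths have positive entropy. These results concern rules of a prescribed shape. There are many more projectively natural rules: four consecutive vertices form a projective frame, and the coordinates of the new vertex in that frame can be arbitrary local invariants (compare \cite[Section 2]{M2}).

In this paper we consider all natural local rational maps on planar polygons that have a local inverse. We put no bound on their degree or on the number of vertices they involve. Let $\Delta_k$ be the diagonal map of Schwartz and Tabachnikov \cite{ST}, which takes $(v_i)$ to the polygon $(\overline{v_iv_{i+k}})$ in the dual plane. Thus $T_{j,k}=\Delta_k\Delta_j$. We prove the following two facts.

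\begin{enumerate}
\item[a.] \emph{Up to a shift, every such map is a composition $\Delta_{k_L}\cdots\Delta_{k_1}$ with $k_i\neq k_{i+1}$, in a unique way} (Theorem \ref{factor}).
\item[b.] \emph{Up to conjugation and shift, such a map is the identity, an involution $\Delta_k$ or a power of some $T_{j,k}$, or else its dynamical degree is at least $2$} (Theorem \ref{main}).
\end{enumerate}
The first fact plays for polygons the role that the Noether--Castelnuovo theorem plays for Cremona transformations. It shows in particular that reversible natural maps have no continuous parameters. The second shows that the principle proposed in \cite{KS3} holds for all reversible rules on a planar polygon. We also show that the $m$-th iterate of $T_{j,k}$ has degree exactly $3m^2+1$.

Section 2 contains the definitions and the properties of $\Delta_k$ and $T_{j,k}$ that we need. In Section 3 we attach to a reversible map two directions at each vertex, using the derivatives with respect to its first and last variables. We show that they point along the two $k$-diagonals through the vertex, for some $k$, and this allows us to split off a factor $\Delta_k$. In Section 4 we bound the cancellations in a composition of diagonal maps. The key point is that a polygon together with its $k$-diagonals ranges over a tower of projective bundles. This gives inequalities valid for every singularity, so that we never have to list the singularity patterns. We end with a short discussion of what remains open.

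\section{Background and initial results}

\subsection{Natural lattice maps}
We work over $\C$; maps with real coefficients are a special case. A \emph{polygon} is a sequence $v=(v_i)_{i\in\Z}$ in $\PP^2$. Write $v_i=(x_i:y_i:1)$ and let $K=\C(x_i,y_i: i\in\Z)$, so that each element of $K$ involves finitely many vertices. The shift is $\sigma(v)_i=v_{i+1}$, and $G=\PGL(3,\C)$.

\begin{definition}
A \emph{lattice map} is a map of the form
\[
F(v)_i=f(v_{i+a},v_{i+a+1},\dots,v_{i+b}),
\]
where $f$ is a rational map with values in $\PP^2$. If $f$ depends on its first and last arguments, we call $b-a$ the \emph{width} of $F$. The map is \emph{reversible} if the coordinates of the points $F(v)_i$ are algebraically independent and generate $K$, that is, if $F$ has an inverse which is a lattice map. It is \emph{natural} if $F(gv)=gF(v)$ for all $g\in G$, or if $F(gv)=(g^{T})^{-1}F(v)$ for all $g\in G$. We denote by $\cG$ the group of reversible natural lattice maps.
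\end{definition}

The maps of the second kind take polygons to polygons in the dual plane, which we identify with $\PP^2$ through the standard bilinear form.

We measure degrees as in \cite{W}. Write $f$ as a triple of multihomogeneous polynomials without common factor, and let $\deg F$ be their total degree. It is submultiplicative, so the \emph{dynamical degree}
\[
\lambda(F)=\lim_{m\to\infty}(\deg F^m)^{1/m}
\]
exists. It does not change under conjugation in $\cG$ or composition with $\sigma$. Its logarithm is the \emph{algebraic entropy} \cite{BV}.

\subsection{The diagonal maps}
For $k\geq1$ let $\Delta_k(v)_i=v_i\times v_{i+k}$. Since $(P\times Q)\times(Q\times R)=\det(P,Q,R)\,Q$, we have
\begin{equation}\label{inv}
\Delta_k^2=\sigma^k .
\end{equation}
Hence $\Delta_k\in\cG$. We call a word $\Delta_{k_L}\cdots\Delta_{k_1}$ \emph{reduced} if $k_i\ne k_{i+1}$ for all $i$.

\begin{proposition}\label{width}
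A reduced word $F=\Delta_{k_L}\cdots\Delta_{k_1}$ has width $k_1+\dots+k_L$.
\end{proposition}
\begin{proof}
Let $u=\Delta_k(v)$. The derivative $\partial u_0/\partial v_0$ has rank one, and its kernel is the direction of $\overline{v_0v_k}$. Its image is the direction of $\overline{u_0u_k}$, because $u_0$ and $u_k$ are always orthogonal to $v_k$. If the next letter is $j\ne k$, the kernel of the next derivative is the direction of $\overline{u_0u_j}$, which is different. So the product $\partial F(v)_0/\partial v_0$ of these derivatives is not zero. The same argument applies to the last variable $v_{k_1+\dots+k_L}$.
\end{proof}

If $N>2k$, then (\ref{inv}) shows that $\Delta_k$ acts birationally on the space $(\PP^2)^N$ of closed $N$-gons. A word $F$ therefore induces, for large $N$, a birational map $F_N$ of this space. Its formula is obtained by reducing the indices modulo $N$. Thus $\deg F_N\le\deg F$, with equality when $N$ exceeds the width. The limit $\lambda(F_N)=\lim(\deg F_N^m)^{1/m}\le\lambda(F)$ is the usual first dynamical degree of $F_N$; see \cite[Section 3]{W}.

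\subsection{The maps $T_{j,k}$}
These maps are reductions of the Laplace transformation of quadrilateral lattices \cite{D}. We recall their Lax representation in the form given by Izosimov \cite{I}. Let $P_i\in\C^3$ be lifts of the vertices of a generic polygon. They satisfy relations
\[
a_iP_i+b_iP_{i+j}=c_iP_{i+k}+e_iP_{i+j+k},
\]
whose coefficients are, up to sign, $3\times3$ determinants of the four vectors. Consider the difference operators $A=a+b\sigma^j$ and $B=c\sigma^k+e\sigma^{j+k}$. Then $P'=AP=BP$ is a lift of $T_{j,k}(v)$. For operators $A',B'$ of the same shape, the equation
\begin{equation}\label{refac}
A'B=B'A
\end{equation}
imposes three linear conditions on the four coefficients of each row. Choose a nonzero solution in each row. Then $A'P'=B'P'$. The four points in each of these relations are in general position, so all coefficients of $A'$ and $B'$ are nonzero. Equation (\ref{refac}) gives
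\begin{equation}\label{lax}
(A'-zB')B=B'(A-zB),
\end{equation}
a Lax representation with spectral parameter $z$.

Polynomial degree growth for $T_{j,k}$ is known \cite{ATM,W}. We will need the following explicit bound.

\begin{proposition}\label{upper}
We have $\deg T_{j,k}^m\le 3m^2+1$.
\end{proposition}
\begin{proof}
Regard finitely supported sequences as row vectors. Let $S_m(A,B)$ be the space of tuples $(\gamma_0,\dots,\gamma_{m-1})$, where $\gamma_r$ is supported in $\{rk+sj:0\le s<m\}$, such that
\begin{equation}\label{rows}
\gamma_rB=\gamma_{r+1}A,\qquad 0\le r\le m-2.
\end{equation}
For each $r$ these are $m+1$ equations, so in all there are $m^2-1$ equations in $m^2$ unknowns. We claim that $S_m(A,B)$ has dimension one, and that for a nonzero element the vector $\gamma_0AP$ is a nonzero lift of $T_{j,k}^m(v)_0$. This is clear for $m=1$.

Let $m\ge2$ and fix $r$. Row $i$ of $B$ and row $i+k$ of $A$ are both supported in $\{i+k,i+j+k\}$. They are independent, since they produce the independent vectors $P'_i$ and $P'_{i+k}$. Hence the $m+1$ equations (\ref{rows}) on the pair $(\gamma_r,\gamma_{r+1})$ are independent, and their solutions form a space of dimension $m-1$. By (\ref{refac}), this space contains the pairs
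\[
(\gamma_r,\gamma_{r+1})=(\gamma_r'A',\gamma_r'B'),\qquad \gamma'_r\text{ supported in }\{rk+sj:0\le s<m-1\}.
\]
The map $\gamma_r'\mapsto\gamma_r'A'$ is injective, so every solution has this form for a unique $\gamma'_r$. The two resulting expressions for $\gamma_{r+1}$ agree exactly when $\gamma'_rB'=\gamma'_{r+1}A'$. Thus $S_m(A,B)\cong S_{m-1}(A',B')$, and $\gamma_0AP=\gamma_0'A'P'$. The claim follows by induction.

By Cramer's rule we can take the entries of the $\gamma_r$ to be minors of size $m^2-1$ of a matrix with cubic entries. Then $\gamma_0AP$ has degree $3(m^2-1)+3+1$.
\end{proof}

\section{Factorization of reversible natural maps}

Let $F\in\cG$ have width $n\ge1$, and write $v=F(u)$. We regard the coordinates of the $u_i$ and those of the $v_i$ as two systems of independent generators of $K$. For $S\subset\Z$, let $U_S$ and $V_S$ be the subfields generated by the coordinates of the $u_i$ and of the $v_i$ with $i\in S$, respectively. Note that $U_S\cap U_{S'}=U_{S\cap S'}$, and likewise for $V$. After a shift we may assume that $v_0$ is defined over $U_{[0,n]}$, and that it depends on both $u_0$ and $u_n$.

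\subsection{Two direction fields}

\begin{lemma}\label{rank}
The derivatives $\partial v_0/\partial u_0$ and $\partial v_0/\partial u_n$ have rank one. The image of the first is defined over $V_{\ge0}$, the image of the second is defined over $V_{\le0}$, and neither is defined over $V_{\{0\}}$.
\end{lemma}
\begin{proof}
Let $c$ be the least index such that $u_0$ depends on $v_c$. Since $V_{\ge c}\subset U_{\ge c}$, we have $c\le0$. If $c=0$, then $U_{\ge0}=V_{\ge0}$. If $c<0$, the chain rule gives
\[
0=\frac{\partial u_0}{\partial u_c}=\frac{\partial u_0}{\partial v_c}\,\frac{\partial v_c}{\partial u_c}.
\]
Both factors are nonzero $2\times2$ matrices, so both have rank one. Shifting, we see that the image of $\partial v_0/\partial u_0$ is the kernel of $\partial u_{-c}/\partial v_0$, which is defined over $V_{\ge0}$.

In the same way, let $c'\geq0$ be the greatest index such that $u_n$ depends on $v_{c'}$. If $c'=0$, then $U_{\le n}=V_{\le0}$. If $c'>0$, then $\partial v_0/\partial u_n$ has rank one and its image is defined over $V_{\le0}$.

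Both images are defined over $U_{[0,n]}$, and they depend equivariantly on the polygon. A one-dimensional image cannot be defined over $V_{\{0\}}$, because $\PP^2$ has no $G$-invariant direction field. If $c<0=c'$, the first image would be defined over $V_{\ge0}\cap U_{\le n}=V_{\{0\}}$. So this case does not occur, and for the same reason neither does $c=0<c'$. If $c=c'=0$, then $U_{[0,n]}=V_{\{0\}}$, which contradicts $n\ge1$.
\end{proof}

Let $\ell_i$ and $m_i$ be the lines through $v_i$ in the directions of the images of $\partial v_i/\partial u_i$ and $\partial v_i/\partial u_{i+n}$. By equivariance they are not identically vertical. Call their slopes $s_i$ and $t_i$, and put
\[
X_i=\partial_{x_i}+s_i\partial_{y_i},\qquad Y_i=\partial_{x_i}+t_i\partial_{y_i}.
\]
The lines $\ell_i$ and $m_i$ are defined over $U_{[i,i+n]}$.

In the coordinates $u$, take the partial derivative with respect to a coordinate of $u_i$ on which $v_i$ depends, and divide it by its value on $x_i$. Call the result $\wX_i$. Define $\wY_i$ in the same way from $u_{i+n}$. By construction these derivations of $K$ have the following properties:
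\begin{align}
&\wX_i=X_i\ \text{ on } V_{\ge i},\qquad \wX_i=0\ \text{ on } U_{>i},\qquad \wX_i(U_{\le i+n})\subset U_{\le i+n};\label{X}\\
&\wY_i=Y_i\ \text{ on } V_{\le i},\qquad \wY_i=0\ \text{ on } U_{<i+n}.\label{Y}
\end{align}
Reversing the order of the indices exchanges the roles of $\ell$ and $m$. We will use this symmetry twice.

\begin{lemma}\label{range}
There is a $k\ge1$ such that $s_0,t_k\in V_{[0,k]}$, the slope $s_0$ depends on $v_k$, and $t_k$ depends on $v_0$. Moreover $Y_ks_0=0$.
\end{lemma}
\begin{proof}
Let $k$ be the greatest index such that $s_0$ depends on $v_k$, and let $-k'$ be the least index such that $t_0$ depends on $v_{-k'}$. By Lemma \ref{rank} we have $k,k'\ge1$. Since $s_0\in V_{\le k}\cap U_{\le n}$, property (\ref{Y}) gives $Y_ks_0=0$. As $s_0$ depends on $v_k$, this forces $\partial_{y_k}s_0\neq0$ and
\[
t_k=-\partial_{x_k}s_0/\partial_{y_k}s_0\in V_{[0,k]}.
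\]
Thus $k'\le k$. By symmetry $k\le k'$.
\end{proof}

Since $s_i$ depends on $v_{i+k}$ and on no later vertex, the coordinates of $v_0,\dots,v_{k-1}$ together with $s_0,s_1,s_2,\dots$ are algebraically independent. The next lemma is the source of all the rigidity in this section.

\begin{lemma}\label{count}
For $0\le a<k$, the field $E_a=V_{[0,k+a]}\cap U_{\le n+a}$ is algebraic over $\C(x_i,y_i,s_i:0\le i\le a)$.
\end{lemma}
\begin{proof}
The $3(a+1)$ listed elements are independent and belong to $E_a$. The transcendence degree of $E_a$ is the dimension of the $V_{\ge0}$-vector space $W$ spanned by the forms $df$, $f\in E_a$. So it suffices to show that $\dim W\le3(a+1)$.

Filter $W$ by the last index that occurs in a form $\omega=\sum_{i=0}^{k+a}(\xi_i\,dx_i+\eta_i\,dy_i)$. Each index $b\le a$ contributes at most two dimensions. Suppose that the last index in $\omega$ is $b>a$. By (\ref{Y}), $\wY_b$ annihilates $E_a$, and so
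\[
0=\omega(\wY_b)=\xi_b+t_b\eta_b .
\]
Hence $b$ contributes at most one dimension. Also $t_b=-\xi_b/\eta_b\in V_{\ge0}$. Since $t_b$ depends on $v_{b-k}$, this requires $b\ge k$. There are only $a+1$ such indices.
\end{proof}

\subsection{The two directions are diagonals}

\begin{lemma}\label{proj}
There is a $\varphi\in\PGL(3,V_{[1,k-1]})$ such that $\ell_0=\varphi(m_k)$. It satisfies $\varphi(gv)=g\varphi(v)g^{-1}$ for $g\in G$.
\end{lemma}
\begin{proof}
By (\ref{X}) we have $X_0s_0=\wX_0s_0\in E_0$. By Lemma \ref{count}, the four functions $x_0,y_0,s_0,X_0s_0$ are algebraically dependent. They form the $2$-jet of the integral curve of $X_0$ through $v_0$, and this jet depends equivariantly on the polygon. The group $G$ is transitive on the four-dimensional variety of $2$-jets that are not inflections. Therefore $X_0s_0=0$. In other words, the integral curves of $X_0$ are the lines $\ell_0$. By symmetry, the integral curves of $Y_k$ are the lines $m_k$.

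Fix general $v_1,\dots,v_k$. The map $v_0\mapsto\ell_0$ is constant along the lines $\ell_0$, so the closure of its image is an irreducible curve $C$ in the dual plane. The map $v_0\mapsto(v_0,\ell_0)$ is a rational section of the projection of the irreducible surface $\{(w,\ell): w\in\ell,\ \ell\in C\}$ to $\PP^2$. That projection has degree $\deg C$. Hence $\deg C=1$, and $C$ is the pencil of lines through a point $p$. Intersecting the lines $\ell_0$ for two fixed values of $v_0$ shows that $p$ is a rational function of $v_1,\dots,v_k$. It is equivariant, and $\ell_0=\overline{v_0p}$.

Now fix only $v_1,\dots,v_{k-1}$, and regard $p$ as a rational map of the variable $v_k$. It is not constant, since $s_0$ depends on $v_k$. The equation $Y_ks_0=0$ says that $\ell_0$ does not change when $v_k$ moves along $m_k$. Thus
\[
p(m_k)\subset\ell_0 .
\]
Because $t_k$ depends on $v_0$, the line $m_k$ is a general line when $(v_0,v_k)$ is general. If the image of $p$ were a curve, this curve would coincide with $\ell_0$, which is impossible since $\ell_0$ contains the general point $v_0$. So $p$ is dominant and $\ell_0$ is a general line. By Bertini's theorem its pull-back by $p$ is reduced and irreducible. This pull-back contains $m_k$, so $p$ has degree one. We take $\varphi=p$. It depends rationally on $v_1,\dots,v_{k-1}$, being determined by the images of four fixed points.
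\end{proof}

\begin{lemma}\label{ident}
The transformation $\varphi$ is the identity. Consequently $\ell_0=m_k=\overline{v_0v_k}$.
\end{lemma}
\begin{proof}
A constant $\varphi$ commutes with $G$, so it is enough to show that $\varphi$ is constant. Suppose it is not, and let $a\in[1,k-1]$ be the least index such that $\varphi$ depends on $v_a$. Put
\[
\omega_x=(\partial_{x_a}\varphi)\varphi^{-1},\qquad \omega_y=(\partial_{y_a}\varphi)\varphi^{-1}.
\]
These take values in the Lie algebra $\mathfrak{sl}_3$ of $G$. They are defined over $V_{[a,k-1]}$ and are not both zero.

The line $m_k$ is defined over $U_{\ge k}$, so $\wX_a$ annihilates its coordinates. On $\varphi$ the derivation $\wX_a$ acts as $X_a$. Differentiating $\ell_0=\varphi(m_k)$ we obtain
\begin{equation}\label{mc}
\wX_a\ell_0=(\omega_x+s_a\omega_y)\cdot\ell_0 .
\end{equation}
Here the dot is the infinitesimal action on the dual plane, and we use the affine coordinates $(s_0,y_0-s_0x_0)$ for $\ell_0$. The left side of (\ref{mc}) is defined over $U_{\le n+a}$ by (\ref{X}), and the right side is defined over $V_{[0,k+a]}$. So both components belong to $E_a$.

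The right side is a rational function of the independent variables $v_0,\dots,v_{k-1}$, $s_0,\dots,s_a$. By Lemma \ref{count} it does not involve $v_{a+1},\dots,v_{k-1}$. The line $\ell_0$ and the slope $s_a$ are generic over $V_{[1,k-1]}$, and $\mathfrak{sl}_3$ acts faithfully on the dual plane. It follows that $\omega_x$ and $\omega_y$ depend on $v_a$ alone. Hence $\omega=\omega_xdx_a+\omega_ydy_a$ is a nonzero $G$-equivariant $\mathfrak{sl}_3$-valued $1$-form on $\PP^2$.

No such form exists. By homogeneity it would be regular at every point $w$. Take a line $\Lambda$ not through $w$, and the homothety of $\PP^2\setminus\Lambda$ with center $w$ and ratio $2$. It multiplies the tangent space at $w$ by $2$. So the image of $\omega_w$ lies in its eigenspace in $\mathfrak{sl}_3$ for the eigenvalue $2$. That eigenspace consists of the infinitesimal translations of $\PP^2\setminus\Lambda$, and these matrices vanish on the plane in $\C^3$ lying over $\Lambda$. Since $\Lambda$ is arbitrary, $\omega_w=0$.
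\end{proof}

We can now prove our first main result.

\begin{theorem}\label{factor}
Every reversible natural lattice map can be written uniquely as
\[
F=\sigma^a\Delta_{k_L}\cdots\Delta_{k_1},\qquad a\in\Z,\quad L\ge0,\quad k_i\ne k_{i+1}.
\]
In particular, $\cG/\langle\sigma\rangle$ is the free product of the groups of order two generated by $\Delta_1,\Delta_2,\Delta_3,\dots$
\end{theorem}
\begin{proof}
We use induction on the width $n$. The stabilizer in $G$ of a point fixes no other point and no line. So a natural map of width zero is a shift. If $n\ge1$, Lemma \ref{ident} shows that $(\Delta_kF)(u)_0=\ell_0=m_k$ is defined over
\[
U_{[0,n]}\cap U_{[k,k+n]}=U_{[k,n]}.
\]
Thus $\Delta_kF\in\cG$ has smaller width, and $F=\sigma^{-k}\Delta_k(\Delta_kF)$ is a word in $\sigma^{\pm1}$ and the diagonal maps. Since $\sigma$ is central, (\ref{inv}) makes the word reduced. By Proposition \ref{width} a nonempty reduced word is not a shift, and this gives uniqueness.
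\end{proof}

\section{Degree growth and the integrable maps}

Let $k_1,k_2,\dots$ be a bounded sequence of positive integers with $k_n\ne k_{n+1}$, and let $M$ be its maximum. We work with closed $N$-gons, $N>4M$. Let $v^0$ be the generic closed $N$-gon, let $v^n=\Delta_{k_n}(v^{n-1})$, and let $d_n$ be the degree of $v^n_i$ as a function of $v^0$. By (\ref{inv}), consecutive degrees differ by a factor of at most $2$. We will estimate the differences
\[
D_n=d_{n+1}-d_{n-1}.
\]
As in Noether's equalities for Cremona maps, and in Halburd's method \cite{H}, the idea is to express degrees as sums of multiplicities.

\subsection{Degrees as sums over divisors}
Let $\Pi_n$ be the copy of $(\PP^2)^N$ with coordinates $v^n$. All the $\Pi_n$ have the same function field. The letter $\nu$ will denote a prime divisor of $\Pi_0$, and also its valuation. We write $|\nu|$ for its total degree. On any projective model of the function field, $\nu$ has a center, namely the closure of the image of its general point.

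For two distinct points $o,o'$ of $\PP^2$ over the function field, with lifts $P,P'$, put
\[
\nu(o,o')=\nu(P\times P')-\nu(P)-\nu(P')\ge0,
\]
where the valuation of a vector is the least valuation of its entries. This number is positive exactly when $o=o'$ along $\nu$. In that case it is the least valuation of the differences of their coordinates, in an affine chart containing the common point. The same notation applies to lines.

The cross product of the reduced polynomial lifts of $v_i^n$ and $v^n_{i+k}$ is a polynomial multiple of the reduced lift of $v^{n+1}_i$ if $k=k_{n+1}$, and of $v^{n-1}_{i+k}$ if $k=k_n$. Comparing degrees, for each $i$ we get
\begin{equation}\label{gcd}
\sum_\nu|\nu|\,\nu(v^n_i,v^n_{i+k_{n+1}})=2d_n-d_{n+1},\qquad
\sum_\nu|\nu|\,\nu(v^n_i,v^n_{i+k_{n}})=2d_n-d_{n-1}.
\end{equation}

Let $Y$ be a smooth projective model, and let $z_1,\dots,z_{2N}$ be local coordinates at the general point of the center of $\nu$ on $Y$. The \emph{log discrepancy} is
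\[
a_Y(\nu)=1+\operatorname{ord}_\nu(dz_1\wedge\dots\wedge dz_{2N})\ge1 .
\]
The form $\bigwedge dz_i/z_i$ has at most a simple pole along $\nu$, so
\begin{equation}\label{ld}
a_Y(\nu)\ge\nu(z_1)+\dots+\nu(z_{2N}).
\end{equation}
In particular $a_Y(\nu)$ is at least the codimension of the center. We write $a_n=a_{\Pi_n}$. The divisor $\sum(a_n(\nu)-1)\nu$ is the Jacobian divisor of $\Pi_0\dashrightarrow\Pi_n$. Its class is the canonical class of $\Pi_0$ minus the pull-back of the canonical class of $\Pi_n$. Hence
\begin{equation}\label{jac}
\sum_\nu|\nu|\,(a_n(\nu)-1)=3N(d_n-1).
\end{equation}

\subsection{Two inequalities for a single divisor}
Fix $n\ge2$ and $\nu$. To lighten the notation put
\[
(j,k,l)=(k_{n-1},k_n,k_{n+1}),\qquad v_i=v_i^{n-1},\qquad \ell_i=v^n_i=\overline{v_iv_{i+k}}.
\]
With $I=\{i: M<i\le N-M\}$, define
\begin{gather*}
e_n=\sum_{k<i\le N}\nu(v_{i-k},v_i),\qquad p_n=\sum_{i\in I}\nu(v_{i-j},v_i),\\
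q_n=\sum_{i\in I}\nu(\ell_{i-l},\ell_i),\qquad h_n=\sum_{i\in I}\nu(\ell_{i-k},\ell_i).
\end{gather*}

Let $\Gamma$ be the variety of points $v_1,\dots,v_N$ and lines $\ell_1,\dots,\ell_{N-k}$ subject to $v_i,v_{i+k}\in\ell_i$. We call these points and lines \emph{objects}, and we order them as $v_1,\ell_1,v_2,\ell_2,\dots$ Each object is required to be incident to at most one earlier object, its \emph{predecessor}. The predecessor of $\ell_i$ is $v_i$, and that of $v_i$ is $\ell_{i-k}$ if $i>k$. Let $\Gamma_r$ be the variety formed by the first $r$ objects. Then $\Gamma_{r+1}\to\Gamma_r$ is a $\PP^1$-bundle or a $\PP^2$-bundle. So $\Gamma$ is a smooth projective model.

Take a general affine chart, and write $v_{i+k}-v_i=(\xi_i,\eta_i)$. Local coordinates on $\Pi_{n-1}$ are $v_1,\dots,v_k$ and the $\xi_i,\eta_i$. On $\Gamma$ we replace $\eta_i$ by the slope $\eta_i/\xi_i$ of $\ell_i$. The Jacobian of $\Gamma\to\Pi_{n-1}$ is $\prod\xi_i$, and $\nu(\xi_i)=\nu(v_i,v_{i+k})$. Therefore
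\begin{equation}\label{blow}
a_\Gamma=a_{n-1}-e_n .
\end{equation}

\begin{lemma}\label{tower}
Let $c_r$ be the codimension of the image in $\Gamma_r$ of the center of $\nu$. Then
\[
a_\Gamma\ge c_r+\sum_o\max_{o'}\nu(o',o),
\]
where $o$ runs over the objects after the first $r$, and $o'$ over the earlier objects of the same kind as $o$. An empty maximum is zero.
\end{lemma}
\begin{proof}
Choose local coordinates on $\Gamma_r$ so that $c_r$ of them vanish on the image of the center. We complete them by adding fiber coordinates, one object at a time. Suppose that the maximum for $o$ is positive and is attained at $o'$. For a general affine coordinate $\xi$ on the plane containing $o$, the function $z=\xi(o)-\xi(o')$ can be taken as a fiber coordinate, since $\xi(o')$ is a function on the base. It satisfies $\nu(z)\ge\nu(o',o)$. Now apply (\ref{ld}).
\end{proof}

Define the integers
\[
\alpha_n=a_\Gamma-p_n-q_n-1,\qquad \beta_n=p_n+h_n+1-a_\Gamma .
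\]
Both vanish for all but finitely many $\nu$.

\begin{lemma}\label{two}
We have $\alpha_n\ge0$ and $\beta_n\le1$. Suppose that $k_n=M$ and that both are equalities. Then the center of $\nu$ on $\Pi_n$ is the whole diagonal $\{\ell_{i-k}=\ell_i\}$, for some $i$.
\end{lemma}
\begin{proof}
Lemma \ref{tower} with $r=0$ gives $a_\Gamma\ge p_n+h_n$, that is, $\beta_n\le1$.

If $p_n+q_n=0$, then clearly $\alpha_n\ge0$. Otherwise, among the positive terms $\nu(o',o)$ of $p_n+q_n$, take the one whose later object $o$ comes first. Let $r$ be the number of objects before $o$. Along $\nu$ we have $o'=o$, so $o'$ is incident to the predecessor of $o$. Explicitly, along $\nu$,
\begin{equation}\label{extra}
v_{s-j}\in\ell_{s-k}\quad\text{if } o=v_s,\qquad\qquad v_s\in\ell_{s-l}\quad\text{if } o=\ell_s .
\end{equation}
This is a condition on $\Gamma_r$. Since $j\ne k$ and $l\ne k$, it implies that three different vertices are collinear, so it does not hold identically. Thus $c_r\ge1$, and Lemma \ref{tower} gives $a_\Gamma\ge1+p_n+q_n$.

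Now assume that $k=M$, $\alpha_n=0$ and $\beta_n=1$. Then $h_n=q_n+1$. Suppose that $p_n+q_n>0$, and keep $o$ and $r$ as above. Since $\alpha_n=0$, Lemma \ref{tower} forces $c_r=1$. It also forces $\nu(\ell_{i-k},\ell_i)\le\nu(\ell_{i-l},\ell_i)$ for every $i\in I$ such that $\ell_i$ is not among the first $r$ objects. As $h_n>q_n$, some $\ell_i$ among the first $r$ objects has $\nu(\ell_{i-k},\ell_i)>0$.

The equation $\ell_{i-k}=\ell_i$ defines a section of the $\PP^1$-bundle corresponding to $\ell_i$. So it defines an irreducible divisor in $\Gamma_r$, and an irreducible divisor $Z_i$ in $\Gamma$. The former is the image of the center, because $c_r=1$. Hence (\ref{extra}) holds on all of $Z_i$. A general point of $Z_i$ is a polygon whose only collinear triple is $v_{i-k},v_i,v_{i+k}$. So $\{i-k,i,i+k\}$ equals $\{s-j,s-k,s\}$ or $\{s-l,s-l+k,s\}$. This gives $j=2k$ or $l=2k$, contrary to $k=M$.

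We conclude that $p_n=q_n=0$, $a_\Gamma=1$ and $h_n=1$. So the center of $\nu$ on $\Gamma$ is one of the divisors $Z_i$. The map $\Delta_k$ is defined at a general polygon of $Z_i$, and takes it into the diagonal $\{\ell_{i-k}=\ell_i\}$. A general point of that diagonal arises in this way: choose $v_i$ on $\ell_i$, and put $v_s=\ell_{s-k}\cap\ell_s$ for $s\ne i$.
\end{proof}

We call an index $n\ge2$ \emph{good} if $k_n=M$ and $(k_{n+2},k_{n+3})\ne(k_n,k_{n+1})$.

\begin{lemma}\label{gain}
If $n$ is good, then $\beta_n\le\alpha_n+\alpha_{n+2}$ for every $\nu$.
\end{lemma}
\begin{proof}
By Lemma \ref{two} we may assume that $\alpha_n=0$ and $\beta_n=1$, and we must show that $\alpha_{n+2}\ge1$. Put $k'=k_{n+2}$ and $l'=k_{n+3}$, and recall that $l=k_{n+1}<k=M$.

We now think of $v^n$ as a sequence of points. At the general point of $\nu$, and after relabeling, it is a general polygon $(w_s)$ with $w_0=w_k$. Then $v^{n+1}$ is the sequence of lines $\mu_s=\overline{w_sw_{s+l}}$. These lines are pairwise distinct, except that $\mu_0=\mu_l$ when $k=2l$. Since $k'\ne l$, we get $e_{n+2}=0$, and the points $v_s^{n+2}=\mu_s\cap\mu_{s+k'}$ are well defined.

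Suppose that $q_{n+2}>0$. Then for some $s$ the lines with the four distinct indices $s,s+k',s+l',s+k'+l'$ are concurrent, and at least three of these lines are distinct. Three distinct lines joining pairs of general points can only meet at one of those points. The only vertex on more than two of the $\mu_s$ is $w_0$. Therefore
\[
\{s,s+k',s+l',s+k'+l'\}=\{-l,0,k-l,k\}\pmod N .
\]
As $N>4M$, this gives $\{k',l'\}=\{k,l\}$. Since $k'\neq l$ we get $(k',l')=(k,l)$, which is excluded. Thus $q_{n+2}=0$, and by (\ref{blow})
\[
\alpha_{n+2}=a_{n+1}-p_{n+2}-1 .
\]

The four lines $\mu_{-l},\mu_0,\mu_{k-l},\mu_k$ are concurrent. So the center of $\nu$ on $\Pi_{n+1}$ has codimension at least two, and $a_{n+1}\ge2$. This settles the case $p_{n+2}=0$. If $p_{n+2}>0$, then $k=2l$, and the only nonzero term of $p_{n+2}$ comes from $\mu_0=\mu_l$. With this coincidence the center has codimension at least three. Using the differences of the coordinates of these two lines in (\ref{ld}), we also get $a_{n+1}\ge2p_{n+2}$. Hence $a_{n+1}\ge\max(3,2p_{n+2})\ge p_{n+2}+2$.
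\end{proof}

\subsection{The classification}

\begin{proposition}\label{ineq}
There is a constant $C$, depending only on $M$, such that
\begin{align}
D_n&\ge D_{n-1}+3-Cd_n/N &&\text{for all } n\ge2,\label{convex}\\
D_{n+2}&\ge 2D_{n-1}+12-Cd_n/N &&\text{for all good } n.\label{double}
\end{align}
\end{proposition}
\begin{proof}
Write $\langle f\rangle=\frac1N\sum_\nu|\nu|f(\nu)$, and let $\approx$ denote equality up to $O(Md_n/N)$. Each of the sums $e_n,p_n,q_n,h_n$ has between $N-2M$ and $N$ terms. So (\ref{gcd}) gives
\begin{gather*}
\langle e_n\rangle\approx2d_{n-1}-d_n,\qquad \langle p_n\rangle\approx2d_{n-1}-d_{n-2},\\
\langle q_n\rangle\approx2d_n-d_{n+1},\qquad \langle h_n\rangle\approx2d_n-d_{n-1}.
\end{gather*}
By (\ref{jac}) and (\ref{blow}) we have $\langle a_\Gamma-1\rangle\approx d_n+d_{n-1}-3$. Therefore
\[
\langle\alpha_n\rangle\approx D_n-D_{n-1}-3,\qquad \langle\beta_n\rangle\approx D_{n-1}+3 .
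\]
Now (\ref{convex}) follows from $\alpha_n\ge0$. For good $n$, Lemmas \ref{two} and \ref{gain} give $\beta_n\le\alpha_n+\alpha_{n+1}+\alpha_{n+2}$, and (\ref{double}) follows.
\end{proof}

For fixed $n$ and large $N$, the number $d_n$ is the degree of the lattice map $\Delta_{k_n}\cdots\Delta_{k_1}$. We have $d_0=1$ and $d_2=4$, so $D_1=3$. Letting $N\to\infty$ in (\ref{convex}), we find that the degrees of the lattice maps satisfy
\begin{equation}\label{lower}
D_n\ge3n\qquad(n\ge1).
\end{equation}

\begin{theorem}\label{main}
Let $F$ be a reversible natural lattice map on planar polygons. Exactly one of the following holds.
\begin{enumerate}
\item $F$ is conjugate in $\cG$ to $\sigma^a$ or to $\sigma^a\Delta_k$. The degrees of its iterates are bounded.
\item $F$ is conjugate in $\cG$ to $\sigma^aT_{j,k}^r$, with $j\ne k$ and $r\ge1$. The degrees of its iterates grow quadratically, and $\deg T_{j,k}^m=3m^2+1$.
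\item $\lambda(F)\ge2$. Moreover, there is a constant $C_F$ such that $\lambda(F_N)\ge2-C_F/N$ for all large $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{factor}, after a conjugation and a shift we may assume that $F=\Delta_{k_L}\cdots\Delta_{k_1}$ is reduced, and that $k_L\ne k_1$ if $L\ge2$. If $L\le1$ we are in case (1). Otherwise extend $(k_n)$ periodically.

If the sequence takes only two values, then $F$ is a power of some $T_{j,k}$. By (\ref{lower}),
\[
\deg T_{j,k}^m=1+D_1+D_3+\dots+D_{2m-1}\ge3m^2+1 .
\]
Proposition \ref{upper} gives equality, and we are in case (2).

Suppose that the sequence takes at least three values, so that $L\ge3$. There is a good index $n_0$. Indeed, if there were none, then starting from an index with $k_n=M$ we would find that the sequence has period two. All the indices $n_m=n_0+mL$ are good. On closed $N$-gons put
\[
\delta_m=D_{n_m-1},\qquad \rho_m=d_{n_m}+d_{n_m-1}.
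\]
For $n_m\le n\le n_{m+1}$ we have $d_n\le2^L\rho_m$. We apply (\ref{double}) at $n_m$, and then (\ref{convex}) for $n_m+3\le n<n_{m+1}$. We also note that $\rho_{m+1}-\rho_m$ is the sum of the $D_n$ with $n_m\le n<n_{m+1}$, and we bound each of these by (\ref{convex}). The result is
\[
\delta_{m+1}\ge2\delta_m-\varepsilon\rho_m,\qquad \rho_{m+1}\le(1+\varepsilon)\rho_m+L\delta_{m+1},
\]
where $\varepsilon=C'/N$ and $C'$ depends only on the word.

For large $N$ the numbers $\delta_0$ and $\rho_0$ do not depend on $N$, and $\delta_0>0$ by (\ref{lower}). Let $R=\max(3L,\rho_0/\delta_0)$, and take $N$ so large that $1+\varepsilon\le\frac23(2-\varepsilon R)$. If $\rho_m\le R\delta_m$, then
\[
\delta_{m+1}\ge(2-\varepsilon R)\delta_m,\qquad \rho_{m+1}\le\left(\tfrac23R+L\right)\delta_{m+1}\le R\delta_{m+1}.
\]
By induction $d_{n_m}\ge\delta_m\ge(2-\varepsilon R)^m\delta_0$. Since $\deg F_N^m=d_{mL}\ge2^{-n_0}d_{n_m}$, we obtain $\lambda(F_N)\ge2-C'R/N$. Finally $\lambda(F)\ge\lambda(F_N)$ for all large $N$, so $\lambda(F)\ge2$.
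\end{proof}

The pentagram map is usually studied on projective classes of closed or twisted polygons. Recall that a twisted $N$-gon satisfies $v_{i+N}=gv_i$ for some $g\in G$.

\begin{corollary}\label{moduli}
In case (3), for all large $N$, the maps induced by $F$ on the moduli spaces of closed and of twisted $N$-gons have first dynamical degree at least $2-C_F/N$. In particular, no iterate of them is birationally conjugate to a translation along the fibers of a family of abelian varieties.
\end{corollary}
\begin{proof}
We use the product formula of \cite{DN}: if a dominant rational map preserves a fibration, its first dynamical degree is the maximum of the first dynamical degree on the base and the first relative dynamical degree.

Twisted $N$-gons form the variety $(\PP^2)^N\times G$, and $F$ takes $g$ to $g$ or to $(g^T)^{-1}$. For general $g$, the degree of $F^m$ in the vertices is at least its degree for $g=1$. So the bound of Theorem \ref{main} also holds on this variety. Using four vertices as a frame, the spaces of closed and of twisted polygons are birational to the products of their moduli spaces with $G$. By naturality the iterates of $F$ have bounded degree along $G$, so the relative dynamical degree is $1$. This proves the first statement. The same formula shows that a translation along abelian fibers has dynamical degree $1$.
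\end{proof}

\section{Discussion}

For reversible natural maps on planar polygons, Theorem \ref{main} shows that the usual signs of integrability come together. If the entropy is smaller than $\log2$, then it vanishes and the degrees grow at most quadratically. If in addition the degrees are unbounded, then the map is conjugate, up to a shift, to an iterate of a map with the Lax representation (\ref{lax}).

Two hypotheses limit these results. First, we require the inverse to be local. Our theorems do not cover maps without a local inverse, and in particular they do not settle the conjecture of \cite{W} on skew pentagram maps. We do not know whether a dominant natural lattice map of zero entropy must be reversible. Second, we work in the plane. In $\PP^d$ the maps $T_{I,J}$ of \cite{KS2,KS3} are again products of two diagonal maps, and one may ask whether such maps generate all reversible natural maps. The first obstacle is Lemma \ref{rank}: for $d\ge3$, a zero product of two nonzero matrices no longer identifies the image of one with the kernel of the other. A factorization theorem in $\PP^d$ would give a systematic way to look for the integrable discretizations of higher flows asked for in \cite{M1,M2}.

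\end{document}
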